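# Sharp heat kernel bounds for all self-adjoint realizations of the fractional Bessel operator with Hardy potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Jakubowski and Merz proved two-sided heat kernel bounds for $(-\partial_r^2-\frac{2\zeta}{r}\partial_r)^{\alpha/2}-\kappa r^{-\alpha}$. Their theorem assumes $\alpha<2\zeta+1$ and concerns one realization of the operator. We remove this assumption, list all self-adjoint realizations up to and including the critical coupling, and prove sharp bounds for each of them at all times. In particular, their estimate extends from $-\alpha<\eta\le\zeta+\frac{1-\alpha}2$ to the optimal range $-\alpha<\eta<\zeta+\frac12$. The proof also covers the fractional Laplacian on $\mathbb R^d$ with a Hardy potential and a point interaction.

## 1. Introduction

Let $0<\alpha<2$. We treat two settings together.

- **(B)** $d=2\zeta+1>0$ is real, $X=(0,\infty)$, $m(dr)=r^{d-1}dr$, $n=1$, and $L=(-\partial_r^2-\frac{d-1}r\partial_r)^{\alpha/2}$. The Bessel operator is reflecting at $0$.
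- **(E)** $d\in\mathbb N$, $X=\mathbb R^d\setminus\{0\}$, $m$ is Lebesgue measure, $n=d$, and $L=(-\Delta)^{\alpha/2}$.

Put $\bar X=X\cup\{0\}$. We identify functions on $(0,\infty)$ with radial functions on $X$. Let $p_t(x,y)$ be the kernel of $e^{-tL}$ with respect to $m$, and let
$$S=(L-\kappa|x|^{-\alpha})\big|_{C_c^\infty(X)}\quad\text{in }L^2(m).$$
For $-\alpha<\eta<d$ define
$$\Psi(\eta)=\frac{2^\alpha\Gamma(\frac{d-\eta}2)\Gamma(\frac{\alpha+\eta}2)}{\Gamma(\frac\eta2)\Gamma(\frac{d-\alpha-\eta}2)},\qquad \eta_*=\frac{d-\alpha}2,\qquad\kappa_c=\Psi(\eta_*).$$
We write $A\sim B$ if $A\lesssim B\lesssim A$.

### Known results

In setting (B), assume $\alpha<d$, $-\alpha<\eta\le\eta_*$ and $\kappa=\Psi(\eta)$. Bogdan, Jakubowski and Merz [1, Theorem 1.1] proved that the Schrödinger perturbation $k_t$ of $p_t$ by $\kappa r^{-\alpha}$ is continuous and satisfies
$$k_t(x,y)\sim\Big(1\wedge\frac{|x|}{t^{1/\alpha}}\Big)^{-\eta}\Big(1\wedge\frac{|y|}{t^{1/\alpha}}\Big)^{-\eta}p_t(x,y).\tag{1}$$
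Bogdan and Merz [2] identified the associated quadratic form in the same range. In setting (E), estimate (1) in this range is due to [3] for $\kappa>0$ and to [4, 5] for $\kappa<0$. Limits at the origin for $0\le\kappa\le\kappa_c$ were obtained there in [6]. All these results concern the Friedrichs extension of $S$. Jakubowski and Szczypkowski [7] recently simplified the invariance step of these proofs and studied non-uniqueness in Duhamel's equation.

For $\kappa=0$, bounds for the stable process killed at a point of the line are known [8]. Point interactions for $\kappa=0$ were constructed and studied in [9, 10, 11]. To my knowledge, sharp bounds with $\kappa\ne0$ were not known for any non-Friedrichs realization, nor in (B) for $\alpha\ge d$.

### New results

For $\kappa>\kappa_c$ the operator $S$ is unbounded below (Section 4), so assume $\kappa\le\kappa_c$. By (7) below, there is a unique $\sigma\in[0,\frac{d+\alpha}2)$ with $\kappa=\Psi(\eta_\pm)$, where $\eta_\pm=\eta_*\pm\sigma$.

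Let $\mathcal N$ be the real span of $r^{-\eta_-},r^{-\eta_+}$ if $\sigma>0$, and of $r^{-\eta_*},r^{-\eta_*}\log r$ if $\sigma=0$. Fix a smooth radial $\chi$ with $\mathbf 1_{\{|x|\le3\}}\le\chi\le\mathbf 1_{\{|x|\le4\}}$.

**Proposition 1.** Consider setting (B).

- If $\sigma\ge\alpha/2$, then $S$ is essentially self-adjoint. We write $\bar S=H_g$ with $g=r^{-\eta_-}$.
- If $\sigma<\alpha/2$, the self-adjoint extensions of $S$ are exactly the restrictions $H_g$ of $S^*$ to $D(\bar S)+\mathbb C\chi g$, where $0\ne g\in\mathcal N$. The extension determines $g$ up to a scalar.

The choice $g=r^{-\eta_-}$ gives the Friedrichs extension. If $g$ has constant sign, then $H_g\ge0$. Otherwise the negative spectrum of $H_g$ is one simple eigenvalue.

We take $g>0$ near $0$. In setting (E), $H_g$ denotes the extension that acts as above on radial functions and as the Friedrichs extension on their orthogonal complement.

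For a positive function $h$ on $(0,\infty)$, put
$$p_t^h(x,y)=\frac{h(|x|)}{h(|x|+t^{1/\alpha})}\,\frac{h(|y|)}{h(|y|+t^{1/\alpha})}\,p_t(x,y).$$

**Theorem 2.** In either setting, let $0<\alpha<2$ and $\kappa\le\kappa_c$, and let $H_g$ be any of the operators above. Then $e^{-tH_g}$ has a jointly continuous kernel $k_t(x,y)$, and $\lim_{x\to0}k_t(x,y)/g(x)$ exists in $(0,\infty)$. The following bounds hold for all $t>0$ and $x,y\in X$, with constants depending only on $d,\alpha,\kappa$.

(i) If $g>0$, then $k_t(x,y)\sim p_t^g(x,y)$.

(ii) If $g$ changes sign, dilate so that the negative eigenvalue is $-1$. Then
$$k_t(x,y)\sim p_t^\ell(x,y)+\mathbf 1_{\{t\ge1\}}\,e^{t}\,\psi(x)\psi(y),\qquad\psi(x)=\frac{\ell(|x|)}{(1+|x|)^{d+\alpha}}.$$
Here $\ell(r)=(1\wedge r)^{-\eta_+}$ if $\sigma>0$, and $\ell(r)=(1\wedge r)^{-\eta_*}\log(e+1/r)$ if $\sigma=0$.

**Corollary 3.** For every $d$, every $\alpha\in(0,2)$ and every $\eta\in(-\alpha,d/2)$, the heat kernel of $H_{r^{-\eta}}$ with $\kappa=\Psi(\eta)$ satisfies (1). In setting (B):

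- for $\alpha<d$ and $\eta\le\eta_*$, this kernel is the kernel of [1];
- for $\eta\notin(-\alpha,d/2)$, no semibounded self-adjoint extension of $S$ satisfies (1), whatever the value of $\kappa$.

Thus Theorem 2 contains the main theorem of [1]. It also gives the limits at the origin proposed as a problem in [1, §1.3].

The main tool is a theorem that needs no homogeneity. Call a smooth $h:(0,\infty)\to(0,\infty)$ *admissible* if, for some $\Lambda\ge1$, $0\le a<\alpha$ and $0\le b<d/2$,
$$|rh'(r)|\le\Lambda h(r),\qquad\Lambda^{-1}(R/r)^{-b}\le\frac{h(R)}{h(r)}\le\Lambda(R/r)^a\quad(0<r\le R).\tag{2}$$
Let $\nu$ be the jump kernel of $L$. Put $\mu=h^2m$ and $\mathcal C=C_c^\infty(X)+\mathbb R\chi$. Let $Q_t$ be the semigroup on $L^2(\mu)$ associated with the closure of
$$\mathcal E(f,f)=\frac12\iint(f(x)-f(y))^2\nu(x,y)h(x)h(y)\,m(dx)m(dy),\qquad f\in\mathcal C.$$

**Theorem 4.** If $h$ is admissible, then $Q_t1=1$, and $Q_t$ has a kernel with respect to $\mu$ satisfying
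$$q_t(x,y)\sim\frac{p_t(x,y)}{h(|x|+t^{1/\alpha})\,h(|y|+t^{1/\alpha})}.$$
The constants depend only on $d,\alpha,a,b,\Lambda$. The kernel is locally Hölder continuous on $(0,\infty)\times\bar X\times\bar X$.

Theorem 4 is a nonlocal counterpart of the weighted estimates of Grigor'yan and Saloff-Coste [12]. Its proof uses the ground state transform [13], weighted Nash inequalities [14], Meyer's removal of large jumps as in [15], and Nash's idea that kernel bounds imply continuity [16]. The additional ingredient is a barrier, (13) below, which controls the possibly unbounded rate of long jumps from the origin. Proposition 1 parallels the case $\alpha=2$ [17]. It uses the Mellin transform, a standard tool for these operators [18, 19]. We do not use estimate (1).

## 2. The free operator

We have $m(B(x,r))\sim r^n(r+|x|)^{d-n}$. The known free estimate (see [1, Proposition 2.1] for (B); it is classical for (E)) holds for all $d$ and $\alpha$ considered here:
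$$p_t(x,y)\sim\frac{t}{\rho^\alpha\, m(B(x,\rho))},\qquad\rho=t^{1/\alpha}+|x-y|.\tag{3}$$
By subordination, $\mathcal C\subset D(L)$ and
$$Lf(x)=\mathrm{p.v.}\!\int(f(x)-f(y))\nu(x,y)\,m(dy),\qquad\nu=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\int_0^\infty p^{(2)}_\tau\,\frac{d\tau}{\tau^{1+\alpha/2}}.$$
Here $p^{(2)}$ is the Bessel or Gaussian kernel. The same formula defines $Lf$ for smooth $f$ on $X$ with $\int|f|(1+|x|)^{-d-\alpha}dm<\infty$. On radial functions, the operator in (E) agrees with that in (B).

In (B), we have $p^{(2)}_\tau(r,s)=(2\tau)^{-1}(rs)^{1-d/2}e^{-(r^2+s^2)/4\tau}I_{d/2-1}(rs/2\tau)$. Integrating the Bessel series term by term gives
$$\nu(r,s)=c_0(r^2+s^2)^{-\frac{d+\alpha}2}\,{}_2F_1\Big(\tfrac{d+\alpha}4,\tfrac{d+\alpha+2}4;\tfrac d2;\tfrac{4r^2s^2}{(r^2+s^2)^2}\Big),\qquad c_0=\frac{\alpha2^\alpha\Gamma(\frac{d+\alpha}2)}{\Gamma(1-\frac\alpha2)\Gamma(\frac d2)}.$$
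Apply the quadratic transformation ${}_2F_1(\frac A2,\frac{A+1}2;C;\frac{4z}{(1+z)^2})=(1+z)^A{}_2F_1(A,A-C+1;C;z)$. For $r<s$ it yields
$$\nu(r,s)=s^{-d-\alpha}\,\Theta(r^2/s^2),\qquad\Theta(z)=\sum_{j\ge0}c_jz^j,\qquad c_j=c_0\frac{(\frac{d+\alpha}2)_j(1+\frac\alpha2)_j}{(\frac d2)_j\,j!}.\tag{4}$$
Since $c_j\sim(1+j)^\alpha$, we have $\Theta\sim(1-z)^{-1-\alpha}$ and $\Theta'\sim(1-z)^{-2-\alpha}$ on $[0,1)$. Also $(1+\xi)^{-2}-(1-\xi)^2=O(\xi^2)$. Consequently
$$\nu(x,y)\sim\frac{|x-y|^{-\alpha}}{m(B(x,|x-y|))},\qquad\Big|\frac{\nu(x,x-z)}{\nu(x,x+z)}-1\Big|\lesssim\frac{|z|}{|x|}\quad(|z|\le|x|/2).\tag{5}$$
Both estimates are obvious in (E).

Put $\rho_j=\frac{d+\alpha}2+2j$ and $\Pi(s)=\sum_j c_je^{-\rho_j|s|}$. Then $\nu(r,r')=(rr')^{-\rho_0}\Pi(\log(r'/r))$ in (B). We claim that
$$L|x|^{-\eta}=\Psi(\eta)|x|^{-\eta-\alpha}\qquad(-\alpha<\eta<d),\tag{6}$$
and that, for $|\operatorname{Re}w|<\rho_0$,
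$$\Psi(\eta_*+w)=\int_{\mathbb R}(\cosh\eta_*s-\cosh ws)\Pi(s)\,ds=\sum_j2c_j\rho_j\Big(\frac1{\rho_j^2-\eta_*^2}-\frac1{\rho_j^2-w^2}\Big).\tag{7}$$

Indeed, the substitution $y=xe^s$ proves (6) with $\Psi$ replaced by the integral in (7). For $d>\alpha$ and $0<\eta<d-\alpha$, [1, Lemma 3.9] states that
$$e^{-tL}r^{-\eta}=r^{-\eta}-\Psi(\eta)\int_0^te^{-sL}r^{-\eta-\alpha}\,ds.$$
Testing against $C_c^\infty(X)$ and differentiating at $t=0$ identifies the two constants in that range. Both sides of (7) are analytic in $(d,w)$, since the terms of the series are locally uniformly $O(j^{\alpha-3})$. So (6) and (7) hold for all $d>0$.

## 3. Proof of Theorem 4

In this section constants depend only on $d,\alpha,a,b,\Lambda$, unless stated otherwise. Norms and inner products refer to $\mu$. Kernel inequalities hold almost everywhere until continuity is proved.

Condition (2) is invariant under $h\mapsto c\,h(\lambda\,\cdot)$. By scaling, it suffices to prove each kernel bound for $t=1$ and $h(1)=1$.

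### 3.1. Elementary estimates

Put $\hat h(x)=h(1+|x|)$ and
$$\gamma=\frac{\hat h}h,\qquad v(x)=\mu(B(x,1)),\qquad\Phi(x,y)=\frac{p_1(x,y)}{\hat h(x)\hat h(y)},\qquad J(x,y)=\frac{\nu(x,y)}{h(x)h(y)}.$$
We must show $q_1\sim\Phi$. We identify kernels with the integral operators they define with respect to $\mu$.

By (2), $\gamma\sim1$ on $\{|x|\ge\frac12\}$. Since $b<d/2$,
$$\mu(B(x,r))\sim h(|x|+r)^2m(B(x,r)),\qquad\int_{B(x,1)}\gamma\,d\mu\sim v(x).\tag{8}$$
By (3) and (5),
$$J(x,y)\gtrsim\gamma(x)\gamma(y)\Phi(x,y),\quad\text{with }\sim\text{ when }|x-y|\ge1.\tag{9}$$

Call $W>0$ *slow* if $W(x)\lesssim W(x')$ whenever $|x-x'|\le1$. The functions $v$ and $\Phi(\cdot,y)$ are slow, uniformly in $y$. By (8), the integrals of a slow function against $\mu$, $(1+\gamma)\mu$ and $\hat h^2m$ are comparable. The Chapman–Kolmogorov equation for $p$, together with $p_2\sim p_1$, therefore gives
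$$\int\Phi(x,z)(1+\gamma(z))\Phi(z,y)\,\mu(dz)\lesssim\Phi(x,y),\quad\text{hence}\quad\Phi(x,0)\Phi(0,y)\lesssim\Phi(x,y).\tag{10}$$

With $\theta=(\alpha-a)/2$, we also have
$$\int\Phi(x,y)(1+|x-y|)^\theta(1+\gamma(y))\,\mu(dy)\lesssim1.\tag{11}$$
Indeed, this integral is comparable to $\int p_1(x,y)(1+|x-y|)^\theta\,\hat h(y)\hat h(x)^{-1}m(dy)$. On $\{|y|\ge|x|/2\}$, use $\hat h(y)/\hat h(x)\lesssim(1+|x-y|)^a$ and sum (3) over dyadic annuli around $x$. On $\{|y|<|x|/2\}$ we have $p_1\sim(1+|x|)^{-d-\alpha}$, so (2) bounds the contribution by $C(1+|x|)^{\theta-\alpha}$. In particular, (11) gives $\Phi(x,y)\lesssim1/v(y)$.

### 3.2. The generator and a comparison principle

Define
$$\mathcal Af(x)=\mathrm{p.v.}\!\int(f(y)-f(x))J(x,y)\,\mu(dy)=\frac{fLh-L(hf)}{h}(x).$$
For $f\in\mathcal C$, (2) and (5) give $h|\mathcal Af|\le C_f(1+|x|)^{-d-\alpha}$. Thus $\mathcal Af\in L^2(\mu)$, and symmetrization gives $\mathcal E(f,f')=-\langle\mathcal Af,f'\rangle$ on $\mathcal C$. So the form is closable. Its closure $(\mathcal E,\mathcal F)$ is a regular Dirichlet form on $\bar X$ [20, §3.1], and its generator extends $\mathcal A|_{\mathcal C}$. We denote the generator by $\mathcal A$ too.

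Let $0\le J'\le J$ be a symmetric kernel that is bounded as an operator on $L^2(\mu)$. Then $\mathcal E(f,f)+\langle J'f,f\rangle$ is a Dirichlet form on $\mathcal F$, with jump kernel $J-J'$ and killing rate $J'1$. Its semigroup $Q'_t$ satisfies
$$Q_t=Q'_t+\int_0^tQ'_sJ'Q_{t-s}\,ds,\qquad0\le Q'_t\le Q_t.\tag{12}$$

Take $J_1=J\mathbf 1_{\{|x-y|>1\}}$. This operator is unitarily equivalent to $\nu\mathbf 1_{\{|x-y|>1\}}$ on $L^2(m)$, which is bounded by Schur's test. Denote the resulting form, generator and semigroup by $\mathcal E^0,\mathcal A^0,Q^0_t$. Let $\mathcal A_{\le}$ be the part of the integral defining $\mathcal A$ over $|x-y|\le1$. For $w\ge0$,
$$\mathcal A^0w=\mathcal A_\le w-wJ_11\le\mathcal A_\le w,\qquad\mathcal Aw\le\mathcal A_\le w+J_1w.$$

**Lemma 5.** Let $w\ge0$ be smooth and constant near $0$. Let $(\mathcal A',Q')$ be $(\mathcal A^0,Q^0)$, or let it be $(\mathcal A,Q)$ with $w$ bounded. If $c>0$ and $(c-\mathcal A')w\ge f\ge0$ on $X$, then
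$$G_cf:=\int_0^\infty e^{-cs}Q'_sf\,ds\le w,\qquad Q'_tw\le e^{ct}w.$$

*Proof.* By monotone convergence we may assume $f\in L^2$. Let $\mathcal E'_c$ be the form of $c-\mathcal A'$. Let $u_R$ be the $\mathcal E'_c$-orthogonal projection of $G_cf$ onto the subspace of functions vanishing almost everywhere outside $B(0,R)$. Then $u_R\to G_cf$ as $R\to\infty$.

The function $w_R=w\chi(\cdot/R)\in\mathcal C$ satisfies $(c-\mathcal A')w_R\ge f$ on $B(0,R)$. For $\varphi=(u_R-w_R)_+$ we get
$$\mathcal E'_c(\varphi,\varphi)\le\mathcal E'_c(u_R-w_R,\varphi)=\langle f-(c-\mathcal A')w_R,\varphi\rangle\le0.$$
Hence $u_R\le w$, which proves the first claim. Applying it with $c+\lambda$ and $\lambda w$ gives $\lambda G_{c+\lambda}w\le w$ for all $\lambda>0$. Euler's formula for the semigroup gives the second claim. ∎

### 3.3. Barriers

**Lemma 6.** For $0\le t\le1$ and slow $W$, we have $Q_t^0W\lesssim W$. For $W=\Phi(\cdot,y)$, uniformly in $y\in\bar X$,
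$$Q_tW\lesssim e^{Ct}W\quad(t\ge0),\qquad\int_0^1Q_s(\gamma W)\,ds\lesssim W.\tag{13}$$

*Proof.* Mollify $W$ at unit scale and join it to the constant $W(0)$ using $\chi$. This gives a smooth $w\sim W$, constant on $B(0,3)$, with $|\nabla w|+|\nabla^2w|\lesssim W$.

For $|x|\le2$ we have $\mathcal A_\le w(x)=0$. For $|x|>2$, let $j(z)$ be the Lebesgue density of $J(x,y)\mu(dy)$ at $y=x+z$. By (2) and (5), for $|z|\le1$,
$$j(z)\lesssim|z|^{-n-\alpha},\qquad|j(z)-j(-z)|\lesssim|z|^{1-n-\alpha}.$$
Taylor's formula gives $|\mathcal A_\le w|\lesssim W$. Lemma 5 now proves the first claim.

Let $W=\Phi(\cdot,y)$. By (9) and (10), $J_1w\lesssim\gamma W$, so $\mathcal Aw\lesssim(1+\gamma)W$. We use $\chi$ to absorb the possibly unbounded factor $\gamma$. By (8) and (9),
$$\mathcal A\chi(x)=-\int(1-\chi(z))J(x,z)\,\mu(dz)\le-c\gamma(x)\qquad(|x|\le2),$$
$$\mathcal A\chi(x)\le\mathcal A_\le\chi(x)+J_1\chi(x)\lesssim\Phi(x,0)\qquad(|x|>2).$$
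Put $\tilde w=w+C_1W(0)\chi$, so that $\tilde w\sim W$. If $C_1$ is large, then $\mathcal A\tilde w\le CW-\gamma W$ on $\{|x|\le2\}$. The same holds on $\{|x|>2\}$, because there $\gamma\sim1$ and $\Phi(x,0)W(0)\lesssim W(x)$ by (10). Thus $(C'-\mathcal A)\tilde w\ge\gamma W$, and Lemma 5 gives (13). ∎

### 3.4. Small jumps

**Lemma 7.** With $N=n+d+2a$, for $f\in\mathcal F$ and $0<\rho\le1$,
$$\|f\|_2^2\lesssim\rho^\alpha\mathcal E(f,f)+\rho^{-N}\|fv^{-1/2}\|_1^2.$$

*Proof.* Partition $X$ into $D_0=\{|x|_\infty\le\rho\}$ and the remaining cubes of the grid $\rho\mathbb Z^n$. Let $f_D$ be the $\mu$-average of $f$ on $D$. Let $\mathcal E_D$ be the part of the integral $\mathcal E(f,f)$ over $D\times D$. We claim that every cell $D$ satisfies
$$\int_D|f-f_D|^2d\mu\lesssim\rho^\alpha\mathcal E_D.\tag{14}$$
For $D\ne D_0$ this follows from $J\gtrsim\rho^{-\alpha}/\mu(D)$ on $D\times D$.

For $D_0$, put $A_k=\{2^{-k-1}\rho<|x|_\infty\le2^{-k}\rho\}$, $\mu_k=\mu(A_k)$, $f_k=f_{A_k}$ and $e_k=\mathcal E_{A_k\cup A_{k+1}}$. On $(A_k\cup A_{k+1})^2$ we have $J\gtrsim\rho^{-\alpha}/\mu_k$, and $\mu_{k+1}\sim\mu_k$. Hence
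$$\int_{A_k}|f-f_k|^2d\mu+\mu_k|f_k-f_{k+1}|^2\lesssim\rho^\alpha e_k.$$
By (2), $\mu_k/\mu_j\lesssim2^{-(k-j)(d-2b)}$ for $j\le k$. Therefore
$$\mu_k^{1/2}|f_k-f_0|\lesssim\rho^{\alpha/2}\sum_{j<k}2^{-(k-j)(d/2-b)}e_j^{1/2}.$$
Since $b<d/2$, Young's inequality gives $\sum_k\mu_k|f_k-f_0|^2\lesssim\rho^\alpha\sum_je_j\lesssim\rho^\alpha\mathcal E_{D_0}$. This proves (14).

Summing over cells gives $\|f\|_2^2\lesssim\rho^\alpha\mathcal E(f,f)+\sum_D\mu(D)^{-1}(\int_D|f|\,d\mu)^2$. Finally, (2) and (8) give $\mu(D)\gtrsim\rho^Nv(x)$ for $x\in D$. ∎

**Lemma 8.** The operator $Q_1^0$ has a kernel $q_1^0\lesssim\Phi$.

*Proof.* Let $0\le f\in L^2$ with $\|fv^{-1/2}\|_1=1$, and put $\xi(t)=\|Q_t^0f\|_2^2$. By Lemma 6 and symmetry, $\|v^{-1/2}Q_t^0f\|_1\lesssim1$ for $t\le1$. On nonnegative functions $\mathcal E\le\mathcal E^0$. So Lemma 7 gives
$$\xi\le-C\rho^\alpha\xi'+C\rho^{-N}\qquad(0<\rho\le1).$$
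While $\xi\ge2C$, the choice $\rho^{-N}=\xi/(2C)$ yields $-\xi'\gtrsim\xi^{1+\alpha/N}$. Since $\xi$ decreases, $\xi(1/4)\lesssim1$. By duality, $Q^0_{1/2}$ has a kernel
$$q^0_{1/2}(x,y)\lesssim(v(x)v(y))^{-1/2}.$$

Apply Lemma 6 to $e^{|\cdot-x_0|}v^{-1/2}$, with $x_0$ in a countable dense set. This gives
$$\int q^0_{1/2}(x,z)e^{|x-z|}v(z)^{-1/2}\mu(dz)\lesssim v(x)^{-1/2}.$$
Since $e^{|x-y|/2}\le e^{|x-z|}+e^{|z-y|}$, the semigroup property yields
$$q_1^0(x,y)\lesssim e^{-|x-y|/2}(v(x)v(y))^{-1/2}.$$
This suffices, because (3) and (8) give $\Phi(x,y)(v(x)v(y))^{1/2}\gtrsim(1+|x-y|)^{-n-d-\alpha}$. ∎

### 3.5. The upper bound and conservation of mass

Two points at distance greater than $1$ cannot both lie in $B(0,\frac12)$. So (9) gives
$$J_1(z,z')\lesssim(\gamma(z)+\gamma(z'))\Phi(z,z').$$
Let $f,f'\ge0$. By (13), $\Phi Q_tf\lesssim\Phi f$ for $t\le1$, and $\int_0^1Q_s(\gamma\Phi f)\,ds\lesssim\Phi f$. Therefore
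$$\int_0^1\langle J_1Q_{1-s}f,Q_sf'\rangle\,ds\lesssim\int_0^1\big(\langle\gamma\Phi f,Q_sf'\rangle+\langle Q_{1-s}f,\gamma\Phi f'\rangle\big)ds\lesssim\langle\Phi f,f'\rangle.$$
By (12) and Lemma 8, $Q_1$ has a kernel $q_1\lesssim\Phi$. Scaling gives the upper bound for all $t$.

Next let $\chi_R=\chi(\cdot/R)$ with $R\ge1$. By the Taylor estimate above, (9) and (11), we have $|\mathcal A\chi_R|\lesssim1+\gamma$. Also $\mathcal A\chi_R\to0$ pointwise as $R\to\infty$. For $f\in\mathcal C$ and $t\le1$,
$$\langle Q_t\chi_R-\chi_R,f\rangle=\int_0^t\langle\mathcal A\chi_R,Q_sf\rangle\,ds.$$
By (13), $|Q_sf|\le C_f\Phi(\cdot,0)$. So (11) and dominated convergence show that the right side tends to $0$. Hence $Q_t1=1$.

### 3.6. The lower bound

Let $f,f'$ be bounded probability densities supported in $B(x,1)$ and $B(y,1)$, respectively. For $s\in[\frac13,\frac23]$, the function $Q_sf$ is a probability density bounded by $C\Phi(x,\cdot)$.

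By (11), its mass outside $B(x,R)$ is $O(R^{-\theta})$. Its mass in $B(0,\delta)$ is $O(\delta^{d-2b})$ for $\delta\le1$. Fix $R$ and $\delta$ so that it has mass at least $\frac34$ in
$$E_x=B(x,R)\setminus B(0,\delta).$$

Take $J'(z,z')=\varepsilon\,\Phi(z,z')\mathbf 1_{\{|z|,|z'|\ge\delta\}}$. By (9) and (11), a small fixed $\varepsilon$ ensures $J'\le J$ and $J'1\le\frac14$. Then (12) gives $\|Q_sf'-Q'_sf'\|_1\le\frac14$. So $Q'_sf'$ has mass at least $\frac12$ in $E_y$.

On $E_x\times E_y$ we have $J'\gtrsim\Phi(x,y)$. Using (12) again,
$$\langle Q_1f,f'\rangle\ge\int_{1/3}^{2/3}\langle J'Q_{1-s}f,Q'_sf'\rangle\,ds\gtrsim\Phi(x,y).$$
Since $\Phi$ is slow in each variable, $q_1\gtrsim\Phi$.

### 3.7. Continuity

Let $|x-x'|\le\delta$ and $s=\delta^\alpha$. The two-sided bounds give $q_s(x',\cdot)\ge c\,q_s(x,\cdot)$. So the standard maximal coupling $(Z,Z')$ of these two laws satisfies $\mathbb P(Z\ne Z')\le1-c$. Off the diagonal, its law is absolutely continuous with respect to $\mu\otimes\mu$.

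Put $Y=2(1\vee|Z-Z'|/\delta)$. By (11) and scaling, $\mathbb EY^\theta\le C$. By Hölder's inequality, a small fixed $\beta\in(0,\theta)$ satisfies
$$\mathbb E[Y^\beta;Z\ne Z']\le C^{\beta/\theta}(1-c)^{1-\beta/\theta}\le1.\tag{15}$$

Let $0\le f\le1$ and $t_k=\sum_{j=1}^k2^{-j\alpha}$. We claim that
$$|Q_tf(x)-Q_tf(x')|\le2^{-k\beta}\quad\text{if }t\ge t_k\text{ and }|x-x'|\le2^{-k}.$$
This is trivial for $k=0$. If it holds up to $k$, then $|Q_tf(z)-Q_tf(z')|\le(2^{-k}\vee2|z-z'|)^\beta$ for $t\ge t_k$. With $\delta=2^{-k-1}$, the coupling and (15) give
$$|Q_{t+\delta^\alpha}f(x)-Q_{t+\delta^\alpha}f(x')|\le\delta^\beta\,\mathbb E[Y^\beta;Z\ne Z']\le\delta^\beta.$$
This is the claim for $k+1$. Since $\sup_kt_k<\infty$, scaling yields
$$|Q_tf(x)-Q_tf(x')|\lesssim(|x-x'|/t^{1/\alpha})^\beta\|f\|_\infty.\tag{16}$$

For later use we allow a bounded real potential $V$, and put $T_t=e^{t(\mathcal A-V)}$. By Trotter's formula, its kernel satisfies
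$$e^{-t\|V\|_\infty}q_t\le q_t^V\le e^{t\|V\|_\infty}q_t.\tag{17}$$
Since $T_t=Q_t-\int_0^tQ_sVT_{t-s}\,ds$ and $\beta<\alpha$, estimate (16) holds for $T_t$ on bounded time intervals, with a constant depending on $V$ and the interval.

Apply it to $q^V_{t/2}(\cdot,y)$. This function is bounded in $L^\infty\cap L^1$, locally uniformly in $(t,y)\in(0,\infty)\times\bar X$. By symmetry, $q_t^V$ has a locally Hölder version on $\bar X^2$, locally uniformly in $t$. Finally,
$$q^V_t(x,y)=\langle T_{t-2s}q_s^V(\cdot,x),q_s^V(\cdot,y)\rangle\qquad(t>2s),$$
so the spectral theorem gives local Lipschitz continuity in $t$. The case $V=0$ completes the proof of Theorem 4. ∎

## 4. The self-adjoint realizations

### 4.1. Construction

Suppose that $h$ is admissible and that $V=Lh/h-\kappa|x|^{-\alpha}$ is bounded. Then
$$H[h]=-h\mathcal Ah^{-1}+V$$
is self-adjoint in $L^2(m)$. On $h\mathcal C$ it acts as $L-\kappa|x|^{-\alpha}$. Hence it extends $S$, and its domain contains $\chi h$. Its heat kernel is
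$$k_t(x,y)=h(x)h(y)q^V_t(x,y).\tag{18}$$
For every $g$ in Proposition 1 we now find such an $h$ with $h=g$ near $0$.

**Positive $g$.** Here $g$ is a nonnegative combination of those powers $r^{-\eta_\pm}$ whose exponents $\eta_\pm$ lie in $(-\alpha,d/2)$. Note that $\eta_+<d/2$ exactly when $\sigma<\alpha/2$. The function $-rg'/g$ is a convex combination of these exponents. So $h=g$ is admissible, with constants depending only on $d,\alpha,\kappa$. By (6), $V=0$. In particular $H[g]\ge0$ and $S\ge0$.

For $g=r^{-\eta_-}$, the functions $\chi_\varepsilon=\chi(\cdot/\varepsilon)$ tend to $0$ in $L^2(\mu)$ as $\varepsilon\to0$, and $\mathcal E(\chi_\varepsilon,\chi_\varepsilon)=\varepsilon^{2\sigma}\mathcal E(\chi,\chi)$ stays bounded. So $\chi-\chi_\varepsilon\to\chi$ weakly in $\mathcal F$. Thus $C_c^\infty(X)$ is a form core, and $H[g]$ is the Friedrichs extension $H_F$.

**Sign-changing $g$.** Up to a dilation and a scalar factor,
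$$g=r^{-\eta_+}-r^{-\eta_-}\quad(\sigma>0),\qquad g=r^{-\eta_*}\log(1/r)\quad(\sigma=0).\tag{19}$$
Consider the convex set of smooth positive $h$ with $h=g$ near $0$ and $h=1$ on $[1,\infty)$. Each such $h$ is admissible and comparable to $\ell$. On this set define
$$I(h)=\int_0^\infty(h-g)r^{-1-\alpha}dr.$$
Adding bumps shows that $I$ is unbounded above. It is also unbounded below: take $h\le g$ on $(0,\delta)$, $h=g/2$ on $[\delta,\frac12]$, and $h$ fixed on $[\frac12,\infty)$, and use $\int_0^{1/2}gr^{-1-\alpha}dr=\infty$. So we may choose $h$ with $I(h)=0$.

By (4) and (6), near $0$ we have
$$Vh=L(h-g)=-c_0I(h)+O(r^2)=O(r^2).$$
Since $g\gtrsim r^2$ there, $V$ is bounded near $0$. At infinity, $Lh=L(h-1)=O(r^{-d-\alpha})$. Hence $V$ is bounded.

### 4.2. Proof of Proposition 1

Work in (B), and put $M(w)=\Psi(\eta_*+w)-\kappa$. By (7),
$$M(w)=(\sigma^2-w^2)\sum_j\frac{2c_j\rho_j}{(\rho_j^2-\sigma^2)(\rho_j^2-w^2)}.$$
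On the strip $|\operatorname{Re}w|\le\alpha/2$, every term of the sum has positive real part. The real part of the first term is at least $c(1+|w|)^{-2}$. So the zeros of $M$ in the strip are those of $\sigma^2-w^2$, with the same multiplicities, and $1/M$ is bounded away from them.

For $u\in D(S^*)$ put
$$U(s)=e^{\eta_*s}u(e^s),\qquad F(s)=e^{(\eta_*+\alpha)s}(S^*u)(e^s).$$
The graph of $S^*$ then consists of the pairs with $e^{\alpha s/2}U,\ e^{-\alpha s/2}F\in L^2(\mathbb R)$ and $\int F\varphi=\int U\,\mathsf M\varphi$ for all $\varphi\in C_c^\infty(\mathbb R)$, where
$$\mathsf M\varphi(s)=(\kappa_c-\kappa)\varphi(s)+\frac12\int\big(2\varphi(s)-\varphi(s+s')-\varphi(s-s')\big)\Pi(s')\,ds'.$$
With $\hat U(w)=\int e^{-ws}U(s)\,ds$, we have $\widehat{\mathsf M\varphi}=M\hat\varphi$ on the strip.

This representation is valid for every $\kappa$. If $\kappa>\kappa_c$, then $M(0)<0$, so $\langle Su,u\rangle=\int U\,\mathsf MU<0$ for some real test function. By dilation, $S$ is then unbounded below.

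Return to $\kappa\le\kappa_c$. On $D(S^*)$ consider the antisymmetric bilinear form
$$\omega(u_1,u_2)=\int(u_2S^*u_1-u_1S^*u_2)\,dm=\int(F_1U_2-U_1F_2)\,ds.$$
It is continuous in the graph norm, and its null space is $D(\bar S)$.

**A residue formula for $\omega$.** The graph is translation invariant. So the mollified pairs $(U*\varphi,F*\varphi)$, with $\varphi\in C_c^\infty(\mathbb R)$, are dense in it. Moreover $F*\varphi=U*\mathsf M\varphi$, and $e^{\alpha s/2}\mathsf M\varphi\in L^1$ because $\rho_0>\alpha/2$.

A mollified pair $(U,F)$ therefore satisfies $e^{\alpha|s|/2}F\in L^2$. By the Paley–Wiener theorem, $\hat F$ lies in the Hardy space $H^2$ of the strip. Also $\hat F=M\hat U$ on the line $\operatorname{Re}w=-\alpha/2$. For two mollified pairs, Plancherel's theorem and the residue theorem give
$$\omega(u_1,u_2)=\frac1{2\pi i}\Big(\int_{\operatorname{Re}w=\frac\alpha2}-\int_{\operatorname{Re}w=-\frac\alpha2}\Big)\frac{\hat F_1(w)\hat F_2(-w)}{M(w)}\,dw=\sum_{|\operatorname{Re}w|<\frac\alpha2}\operatorname{Res}\frac{\hat F_1(w)\hat F_2(-w)}{M(w)}.\tag{20}$$
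The contour shift is justified because the numerator lies in $H^1$.

If $\sigma=\alpha/2$, the zeros of $M$ lie on the boundary lines. In that case first insert the factor $(\sigma^2-w^2)/((\sigma+\delta)^2-w^2)$, whose modulus is at most $1$ on the strip. Then let $\delta\downarrow0$. Dominated convergence applies because the original boundary integrands are products of two $L^2$ functions.

**The case $\sigma\ge\alpha/2$.** By (20) and density, $\omega=0$. So $S$ is essentially self-adjoint.

**The case $\sigma<\alpha/2$.** The right side of (20) depends on $u_1$ only through $\hat F_1(\pm\sigma)$, or through $\hat F_1(0)$ and $\hat F_1'(0)$ if $\sigma=0$. By density, $\omega$ has rank at most $2$.

By §4.1, $\chi\mathcal N\subset D(S^*)$. We check that $\omega$ does not vanish on $\chi\mathcal N$. For these functions $\hat U$ continues meromorphically, and $\hat F=M\hat U$ throughout the strip by uniqueness of boundary values. Mollifying and passing to the limit in (20) gives
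$$\omega(u_1,u_2)=\sum\operatorname{Res}\big[M(w)\hat U_1(w)\hat U_2(-w)\big].$$

- If $\sigma>0$, take $U_1=\chi(e^s)e^{\sigma s}$ and $U_2=\chi(e^s)e^{-\sigma s}$. Both $\hat U_1(w)$ and $\hat U_2(-w)$ have a single, simple pole at $\sigma$, where $M$ has a simple zero.
- If $\sigma=0$, take $U_1=\chi(e^s)$ and $U_2=s\chi(e^s)$. The poles at $0$ have orders $1$ and $2$, and $M$ has a double zero.

In both cases the product has exactly one pole in the strip, and it is simple. So $\omega(u_1,u_2)\ne0$.

It follows that $D(S^*)=D(\bar S)\oplus\chi(\mathcal N+i\mathcal N)$. Self-adjoint extensions correspond to the lines $\mathbb C\chi g$ with $\omega(\chi g,\chi\bar g)=0$. These are exactly the lines spanned by real $g$. Since $\chi g\in D(H[h])$, the operator of §4.1 is $H_g$.

**Negative spectrum.** The form domain of $H_F\ge0$ has codimension at most one in that of $H_g$. So the negative spectral subspace of $H_g$ has dimension at most one.

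When $\sigma<\alpha/2$, the nonnegative operator $S$ has deficiency indices $(1,1)$. The restriction of $S^*$ to $D(\bar S)+\ker(S^*+1)$ is then self-adjoint and has the eigenvalue $-1$. It must be $H_g$ for a sign-changing $g$. By (19), all such extensions are positive multiples of dilates of one another. So each has a negative eigenvalue. ∎

In (E), averaging over rotations preserves $\mathcal C$ and reduces the form of $H[h]$. The radial part is the form from (B). The orthogonal part has a core contained in $C_c^\infty(X)$. Hence $H[h]=H_g$ in (E) as well.

## 5. Proofs of Theorem 2 and Corollary 3

Continuity and the limit at the origin follow from (17), (18) and §3.7. Part (i) is Theorem 4 with $h=g$.

### Proof of (ii)

Take $g$ as in (19) and $h\sim\ell$ as in §4.1. Let $-\lambda$ be the negative eigenvalue of $H=H_g$; it depends only on $d,\alpha,\kappa$. Put
$$K_t=e^{-tH},\qquad P_t=e^{-tH_F},\qquad D_t=K_t-P_t,$$
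and let $k_t^F$ be the kernel of $P_t$. Inequalities between operators now mean inequalities between their kernels with respect to $m$.

By (17), (18), (13) and (10), and since $\psi\sim h\,\Phi(\cdot,0)$,
$$k_t\sim p_t^\ell\quad(t\le2),\qquad K_t\psi\lesssim e^{Ct}\psi\quad(t\ge0),\qquad K_{1/2}\gtrsim\psi\otimes\psi.\tag{21}$$
It remains to treat $t\ge1$.

After conjugation by $h$, the form of $H_F$ is $\mathcal E+V$ on the closure of $C_c^\infty(X)$. This closure is the domain of the part of $\mathcal E$ on the open set $X\subset\bar X$. Hence $0\le P_t\le K_t$ [20, §4.4].

By part (i), $k_t^F\lesssim t^Ck_1^F\le t^Ck_1$ for $t\ge1$. Together with (21), this gives
$$P_t\psi\lesssim(1+t)^C\psi\qquad(t\ge0).\tag{22}$$

**Step 1: $D_\tau\lesssim\psi\otimes\psi$ for $1\le\tau\le2$.** The two form domains differ by one dimension. So for large $z$,
$$\int_0^\infty e^{-zt}D_t\,dt=(H+z)^{-1}-(H_F+z)^{-1}=\phi\otimes\phi$$
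for some nonzero $\phi\in L^2(m)$. Since $D_t\ge0$, we may take $\phi\ge0$.

Choose a compact $E\subset X$ with $\int_E\phi\,dm>0$. For $z$ large, (21) gives $\phi\lesssim(H+z)^{-1}\mathbf 1_E\lesssim\psi$. Therefore $\int_0^2D_s\,ds\lesssim\psi\otimes\psi$.

For $\frac13\le s\le\frac23$, (21) gives
$$D_\tau=K_{\tau-s}D_s+D_{\tau-s}P_s\lesssim K_1D_s+D_{\tau-s}K_1.$$
Integrate in $s$ and use $K_1\psi\lesssim\psi$.

**Step 2: the upper bound.** Write $t=N\tau$ with $N\in\mathbb N$ and $\tau\in[1,2]$. Expand $(P_\tau+D_\tau)^N$ according to the first and last occurrences of $D_\tau$:
$$D_t=\sum_{i+j=N-1}P_{i\tau}D_\tau P_{j\tau}+\sum_{i+l+j=N-2}P_{i\tau}D_\tau K_{l\tau}D_\tau P_{j\tau}.$$
Use Step 1, (22) and $\langle\psi,K_{l\tau}\psi\rangle\le e^{\lambda l\tau}\|\psi\|_2^2$. We obtain
$$D_t\lesssim\Big(N^{2C+1}+e^{\lambda t}\sum_{i,j\ge0}(1+i)^C(1+j)^Ce^{-\lambda(i+j)}\Big)\psi\otimes\psi\lesssim e^{\lambda t}\,\psi\otimes\psi.$$

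**Step 3: the lower bound.** Since $K_t$ preserves positivity, the ground state of $H$ can be taken nonnegative. It is therefore not orthogonal to $\psi$. By (21) and the spectral theorem,
$$K_t=K_{1/2}K_{t-1}K_{1/2}\gtrsim\langle\psi,K_{t-1}\psi\rangle\,\psi\otimes\psi\gtrsim e^{\lambda t}\,\psi\otimes\psi.$$
Together with $K_t\ge P_t$ and Step 2, this proves $k_t\sim k_t^F+e^{\lambda t}\psi\otimes\psi$ for $t\ge1$.

**Step 4: replacing $k_t^F$ by $p_t^\ell$.** If $|x|,|y|\ge t^{1/\alpha}$, both are comparable to $p_t(x,y)$. Otherwise, say $|x|\le t^{1/\alpha}$. Both are then at most $Ct^C\ell(x)\ell(y)p_1(x,y)$. By (3), $p_1(x,y)\lesssim(1+|x|)^Cp_1(0,y)$. So both are at most $Ct^{C'}\psi(x)\psi(y)$, which the exponential term absorbs.

Finally, dilate by the fixed factor that makes $\lambda=1$. This changes $\ell$ and $\psi$ by bounded factors, and it moves the threshold $t=1$ to another fixed time. The position of the threshold is immaterial, because $\psi\otimes\psi\lesssim p_t^\ell$ for $t$ in compact subsets of $(0,\infty)$. ∎

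### Proof of Corollary 3

Estimate (1) is Theorem 2(i) with $g=r^{-\eta}$.

In (B), Proposition 1 lists every semibounded extension. For each of them, Theorem 2 gives $k_1(x,1)\sim g(x)$ as $x\to0$. Up to a possible logarithm, $g(x)$ is of order $x^{-\eta}$ with $\eta\in(-\alpha,d/2)$. This proves optimality.

It remains to identify the kernel of [1]. Let $\alpha<d$ and $\eta\le\eta_*$. For $\kappa=0$ we have $\eta_-=0$ and $\chi\in D(L)$. So Proposition 1 shows that $L$ is the Friedrichs extension of its restriction to $C_c^\infty(X)$. Nonnegativity of $S$ at $\kappa_c>0$ is Hardy's inequality. Consequently, the form of $L-\kappa r^{-\alpha}$ on $D(L^{1/2})$ is closable, and its closure is the form of $H_F$.

By its construction, the kernel of [1] is the monotone limit of the heat kernels of $L-V_j$, where $V_j$ is $\kappa r^{-\alpha}$ truncated at $\pm j$. By the monotone convergence theorems for forms [21], these operators converge to $H_F=H_{r^{-\eta}}$ in the strong resolvent sense. So the two kernels coincide. ∎
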